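\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\ca{{\mathcal A}}
\def\cc{{\mathcal C}}
\def\ct{{\mathcal T}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\eps{\varepsilon}
\def\dist{\mathrm{dist}}
\def\dom{\mathrm{dom}\,}
\def\diam{\mathrm{diam}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title{Unit Balls and Degenerations of Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Ivan associated a family of Dirac operators
$D_{\alpha,\beta}$ to a Toeplitz type extension of a C*-algebra. They
showed that the resulting quantum metric spaces depend continuously on
the parameters, converge to the unitarized compacts for $\alpha \to 0$,
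and degenerate to the quotient algebra for $\beta \to 0$.

We give a short proof, in which the distance estimates are read off from
two chains of inclusions between unit balls. The condition
$\alpha\beta \leq 1$ is not needed, the bound for the limit
$\alpha \to 0$ is halved, and the continuity estimate comes out with its
best constant. This corrects the constant stated originally, which is too
small for some distant pairs of parameters.
\end{abstract}

\maketitle

\section*{Introduction}

An element of the Toeplitz algebra has two parts, a continuous symbol on
the unit circle and a compact operator on the Hardy space. The operator
$D = -i\,d/d\theta$ can measure both. The symbol is measured by its
commutator with $D$, and the compact operator by its product with $D$.
These measurements make sense for any spectral triple in the sense of
Connes \cite{Co}.

\begin{Dfn}
Let $\ca$ be a C*-algebra on a Hilbert space $H$, and let $A$ be a dense
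*-subalgebra which contains $I$. A spectral triple $(A,H,D)$ is given by
a self-adjoint operator $D$ with compact resolvent, such that each $a$ in
$A$ preserves $\dom D$ and has a bounded commutator $[D,a]$.
\end{Dfn}

In \cite{CI} Christensen and Ivan replace the Hardy space by the range of
a suitable projection $P$, and get an extension $\ct$ of $\ca$ by the
compacts. They construct Dirac operators $D_{\alpha,\beta}$ for $\ct$
which give the weight $1/\alpha$ to the symbol and the weight $\beta$ to
the compact part. If $(A,H,D)$ defines a compact quantum metric space, of
diameter $\diam_\ca$, then so does each of the new triples. These spaces
are denoted $(A_\ct, L_{\alpha,\beta})$. The unitarized compacts give one
more space $(A_\cc, L_\cc)$, of diameter $\diam_\cc$. The main result of
\cite{CI} is that the family is continuous for Rieffel's quantum
Gromov-Hausdorff distance, and that for $\alpha\beta \leq 1$
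\begin{displaymath}
\dist_q\big((A_\ct, L_{\alpha,\beta}), (A_\cc, \beta L_\cc)\big)
\,\leq\, \alpha\,(\diam_\ca + \diam_\cc),
\end{displaymath}
while the seminorm of $(A,H,D)$ reappears for $(1,\beta) \to (1,0)$.
These are the Theorems 3.9, 4.6 and 4.3 of that article; all our
references are to its arXiv text. We prove them as Theorems \ref{cont},
\ref{ato0} and \ref{bto0}.

The original proofs work with states. For the limit $\alpha \to 0$, a
state on $\ct$ is split into a normal and a singular part by a theorem of
Effros, a singular base point is chosen, and states are matched by means
of a seminorm with five terms and an auxiliary large constant. The
continuity needs a second seminorm of this kind, a matrix factorization
and a passage through a rescaled intermediate space.

None of this is needed if one looks at the unit balls $U_{\alpha,\beta}$
and $U_\cc$ of the seminorms. They all consist of operators on the same
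Hilbert space $PH$, and with $T$ the compression to $PH$ we have
\begin{displaymath}
\tfrac{1}{\beta}U_\cc \,\subseteq\, U_{\alpha,\beta} \,\subseteq\,
\tfrac{1}{\beta}U_\cc + \alpha\big(T(U_\ca) + U_\cc\big).
\end{displaymath}
So $U_{\alpha,\beta}$ is the ball of $\beta L_\cc$, thickened by an amount
proportional to $\alpha$. Spaces with close unit balls are close, and the
limit theorem follows. The continuity follows in the same way, because a
change of sign shows that the ball is a monotone function of each
parameter.

The single steps have predecessors. The construction in Section 1 and the
compactness argument in Proposition \ref{Lip} follow \cite{CI}. The
inclusions above are essentially there too, in the proofs of Propositions
2.11 and 4.4, where they serve other purposes. The principle that close
balls give close spaces is the easy half of a result of Li
\cite[Proposition 4.7]{Li}, and an instance of Rieffel's bridges
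\cite{RiMem}. The change of sign is the classical argument that absolute
norms are monotone \cite{BSW}. What we add is the observation that these
few steps make up a complete proof, with the best constants. We prove
each of them, and apart from standard facts we quote only Rieffel's
criterion for a seminorm to be a Lip-norm.

Later work has gone in other directions. Hawkins and Zacharias \cite{HZ}
construct spectral metric spaces for extensions by stable ideals, and
Bhatt, Guin and Saurabh \cite{BGS} lift convergent sequences of operator
systems to such extensions. The collapse theorem of Farsi and
Latr\'emoli\`ere \cite{FL} also concerns the rescaling of one summand of
a Dirac operator. It requires the other summand to commute with the
projection onto the kernel of the rescaled one, which is not the case
here.

One point calls for a correction. The explicit constant in
\cite[Theorem 3.9]{CI} is valid for $\beta \leq 2\delta$, which is enough
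for continuity, but it is not valid for all pairs $(\alpha,\beta)$,
$(\gamma,\delta)$. The examples in the last section show this, and they
show that our constant is the least possible one for every such pair.
They are not used in the proofs.

\section{The spectral triples of a Toeplitz extension}

We fix a spectral triple $(A,H,D)$ for $\ca$ and an orthogonal projection
$P$ on $H$. We put $T(a) := Pa|PH$ and $D_p := D|PH$, and we let $C(PH)$
denote the compact operators on $PH$. A bounded, densely defined operator
is identified with its closure. The parameters
$\alpha,\beta,\gamma,\delta$ are arbitrary positive reals.

\begin{Dfn} \label{Ttype}
The quadruple $\big((A,H,D),P\big)$ is of Toeplitz type if
\begin{itemize}
\item[(i)] $P$ commutes with $D$, and $D_p$ has trivial kernel;
\item[(ii)] for $a$ in $\ca$ the commutator $[P,a]$ is compact, and
$T(a)$ is compact only if $a=0$;
\item[(iii)] for $a$ in $A$ the commutator $[DP,a]$ is bounded.
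\end{itemize}
\end{Dfn}

We assume this throughout. By (i), $D_p$ has a compact inverse. By (ii),
$T$ induces an injective *-homomorphism of $\ca$ into the Calkin algebra.
Hence $\ct := T(\ca) + C(PH)$ is a C*-algebra, each of its elements has a
unique decomposition $t = T(a)+k$, and $\rho(t) := a$ defines a
*-homomorphism.

\begin{Dfn}
Let $A_c$ consist of those $k$ in $C(PH)$ for which $k$ and $k^*$ have
their ranges in $\dom D_p$. By the closed graph theorem this means that
$D_pk$ and $kD_p$ are bounded and densely defined. Put
$A_t := T(A) + A_c$, and define on $K := PH \oplus H$
\begin{displaymath}
\pi(t) := \begin{pmatrix} t & 0 \\ 0 & \rho(t) \end{pmatrix}, \qquad
D_{\alpha,\beta} := \begin{pmatrix} 0 & \beta DP \\
\beta D_p & \frac{1}{\alpha} D \end{pmatrix},
\end{displaymath}
the latter with domain $\dom D_p \oplus \dom D$.
\end{Dfn}

\begin{Lemma} \label{Com}
For $t = T(a)+k$ in $A_t$ let $X(t) : PH \to H$ be the bounded operator
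$[DP,a]|PH + D_pk$. Then
\begin{equation} \label{comm}
[D_{\alpha,\beta}, \pi(t)] =
\begin{pmatrix} 0 & -\beta X(t^*)^* \\
\beta X(t) & \frac{1}{\alpha}[D,a] \end{pmatrix}
\end{equation}
and
\begin{equation} \label{corner}
D_pk = PX(t) - P[D,a]|PH.
\end{equation}
\end{Lemma}

\begin{proof}
The operator $\pi(t)$ preserves the domain of $D_{\alpha,\beta}$, so we
may multiply the matrices there. The lower left entry of the commutator
is $\beta(D_pt - aD_p) = \beta X(t)$, and the upper right entry
$\beta(DPa - tDP)$ is formally adjoint to $-\beta X(t^*)$. The identity
(\ref{corner}) holds since $P[DP,a]P = P[D,a]P$.
\end{proof}

\begin{Prop}
The triple $(A_t, K, D_{\alpha,\beta})$ is a spectral triple for $\ct$,
and it is summable for the same exponents as $(A,H,D)$.
\end{Prop}

\begin{proof}
The *-algebra $A_c$ contains the rank one operators formed from vectors
in $\dom D_p$, so it is dense in $C(PH)$. It is stable under
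multiplication by $T(A)$, since $T(A)$ preserves $\dom D_p$. Let $a,b$ be
in $A$. On $\dom D$ the operator $DPa(I-P) = [DP,a](I-P)$ is bounded, and
$D$ is closed, so $Pa(I-P)$ has its range in $\dom D_p$. Therefore
$T(ab) - T(a)T(b) = Pa(I-P)b|PH$, whose adjoint has the same form, lies
in $A_c$. Thus $A_t$ is a dense *-subalgebra of $\ct$, and its
commutators are bounded by Lemma \ref{Com}.

The symmetric matrix $\left(\begin{smallmatrix} 0 & \beta \\ \beta &
1/\alpha \end{smallmatrix}\right)$ has nonzero eigenvalues $m_1, m_2$.
Diagonalizing it shows that $D_{\alpha,\beta}$ is unitarily equivalent to
$m_1D_p \oplus m_2D_p \oplus \frac{1}{\alpha}D|(I-P)H$. This gives the
self-adjointness, the compact resolvent and the summability.
\end{proof}

\begin{rem}
The customary requirement that $A$ preserves $\dom D$ is not spelled out
in \cite{CI}. It plays no part in the metric results below. They rest on
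Lemma \ref{Com}, whose computation is equally valid on the dense
subspaces provided by \cite[Definition 1.2]{CI}.
\end{rem}

\section{The seminorms $L_{\alpha,\beta}$ and their unit balls}

By an order unit space we mean a real linear space $V$ of bounded
self-adjoint operators which contains $I$. Its state space $S(V)$
consists of the functionals with $\phi(I) = 1 = \|\phi\|$.

\begin{Dfn}
Let $L$ be a seminorm on $V$ with $L(I)=0$ and unit ball
$U := \{x \,|\, L(x) \leq 1\}$. For $\phi,\psi$ in $S(V)$ put
\begin{displaymath}
\dist_L(\phi,\psi) := \sup\{\,|\phi(x)-\psi(x)| \,\big|\, x \in U\,\}.
\end{displaymath}
If $L$ has kernel $\br I$ and $\dist_L$ induces the w*-topology, then $L$
is called a Lip-norm and $(V,L)$ a compact quantum metric space.
\end{Dfn}

Let $\|x\|_0 := \min\{\|x - \lambda I\| \,\big|\, \lambda \in \br\}$. This
is half the length of the interval $\{\phi(x) \,|\, \phi \in S(V)\}$, so
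the diameter of $S(V)$ is
\begin{equation} \label{diam}
\diam_L = 2\sup\{\,\|x\|_0 \,\big|\, x \in U\,\}.
\end{equation}
Rieffel's criterion \cite[Theorem 1.8]{RiAct} says that \emph{$L$ is a
Lip-norm if and only if $U$ is totally bounded for $\|\cdot\|_0$.} Note
that boundedness of $U$ already forces the kernel of $L$ to be $\br I$.

\begin{Dfn}
Let $A_\ca$, $A_\cc$ and $A_\ct$ be the self-adjoint parts of $A$,
$A_c + \bc I$ and $A_t$, with the seminorms
\begin{gather*}
L_\ca(a) := \|[D,a]\|, \qquad L_\cc(k+\lambda I) := \|D_pk\|, \\
L_{\alpha,\beta}(t) := \|[D_{\alpha,\beta},\pi(t)]\|.
\end{gather*}
Unit balls, metrics and diameters carry the subscript of their seminorm.
\end{Dfn}

The distance estimates of this article all come from the next lemma.

\begin{Lemma} \label{balls}
Let $s$ be the smaller and $r$ the larger of the numbers $\gamma/\alpha$
and $\beta/\delta$. Then
\begin{gather}
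\tfrac{1}{\beta}U_\cc \,\subseteq\, U_{\alpha,\beta} \,\subseteq\,
\tfrac{1}{\beta}U_\cc + \alpha\big(T(U_\ca) + U_\cc\big), \label{thick} \\
s\,U_{\alpha,\beta} \,\subseteq\, U_{\gamma,\delta} \,\subseteq\,
r\,U_{\alpha,\beta}. \label{mono}
\end{gather}
\end{Lemma}

\begin{proof}
For $t = k + \lambda I$ in $A_\cc$ we have $X(t) = D_pk$, so
$L_{\alpha,\beta}(t) = \beta L_\cc(t)$ by (\ref{comm}). This is the first
inclusion. If $t = T(a)+k$ is in $U_{\alpha,\beta}$, then $a$ and $k$ are
self-adjoint, and the entries in (\ref{comm}) have norm at most $1$. So
$\|[D,a]\| \leq \alpha$ and $\|X(t)\| \leq 1/\beta$, and (\ref{corner})
gives $\|D_pk\| \leq 1/\beta + \alpha$. This proves (\ref{thick}).

For a fixed $t = T(a)+k$ in $A_\ct$ consider the seminorm on $\br^2$
given by
\begin{displaymath}
N(x,y) := \left\| \begin{pmatrix} 0 & -xX(t)^* \\ xX(t) & y[D,a]
\end{pmatrix} \right\|.
\end{displaymath}
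Conjugation by $(-I) \oplus I$ shows that $N(x,y) = N(-x,y) = N(x,-y)$. In
each variable $N$ is then even and convex, hence nondecreasing on
$[0,\infty)$. Since $s\delta \leq \beta \leq r\delta$ and
$s/\gamma \leq 1/\alpha \leq r/\gamma$, we get
$sL_{\gamma,\delta}(t) \leq L_{\alpha,\beta}(t) \leq
rL_{\gamma,\delta}(t)$, which is (\ref{mono}).
\end{proof}

\begin{Prop} \label{Lip}
The seminorm $L_\cc$ is a Lip-norm. If $L_\ca$ is a Lip-norm, then so is
every $L_{\alpha,\beta}$.
\end{Prop}

\begin{proof}
Let $E_n$ be the spectral projection of $D_p$ for $[-n,n]$; it has finite
rank. For a compact $k$ in $U_\cc$ the identity $k = D_p^{-1}(D_pk)$ gives
$\|k\| \leq \|D_p^{-1}\|$ and $\|(I-E_n)k\| \leq 1/n$. As $k=k^*$, it
follows that $\|k - E_nkE_n\| \leq 2/n$. The operators $E_nkE_n$ form a
bounded set in a finite dimensional space, so $U_\cc$ is totally bounded
for $\|\cdot\|_0$. The unital contraction $T$ is also contractive for
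$\|\cdot\|_0$. Hence, if $U_\ca$ is totally bounded, (\ref{thick}) places
$U_{\alpha,\beta}$ in a sum of three totally bounded sets.
\end{proof}

\section{Distances between the spaces $(A_\ct, L_{\alpha,\beta})$}

From now on $L_\ca$ is assumed to be a Lip-norm. We recall the distance
introduced in \cite{RiMem}.

\begin{Dfn}
Let $(V_1,L_1)$ and $(V_2,L_2)$ be compact quantum metric spaces. A
Lip-norm $L$ on $V_1 \oplus V_2$ is admissible if
$L_1(x) = \inf_y L(x,y)$ and $L_2(y) = \inf_x L(x,y)$. The state spaces
$S(V_1)$ and $S(V_2)$ then sit isometrically in $S(V_1 \oplus V_2)$. The
infimum of their Hausdorff distance over all admissible $L$ is the
quantum Gromov-Hausdorff distance $\dist_q\big((V_1,L_1),(V_2,L_2)\big)$.
\end{Dfn}

The following estimate, and the seminorm used to prove it, can be found
in \cite[Proposition 4.7]{Li}.

\begin{Prop} \label{close}
Let $(V_1,L_1)$ and $(V_2,L_2)$ be compact quantum metric spaces of
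operators on the same Hilbert space, with unit balls $U_1$ and $U_2$.
Suppose that for each $x$ in either ball there is a $y$ in the other with
$\|x-y\|_0 \leq \eps$. Then
$\dist_q\big((V_1,L_1),(V_2,L_2)\big) \leq \eps$.
\end{Prop}

\begin{proof}
We may assume $\eps>0$. The balls are invariant under addition of
scalars, so the hypothesis holds for the operator norm too. Put
\begin{displaymath}
L(x,y) := \max\{\,L_1(x),\, L_2(y),\, \|x-y\|/\eps\,\}.
\end{displaymath}
The unit ball $U$ of $L$ projects onto $U_1$ and onto $U_2$, so $L$
induces $L_1$ and $L_2$. By (\ref{diam}), a pair in $U$ can be translated
by a multiple of $(I,I)$ so that $\|x\|$ and $\|y\|$ are at most
$\diam_{L_1} + \eps$. Norm bounded subsets of $U_1$ and $U_2$ are totally
bounded in norm, since they are so modulo the line $\br I$. Hence $L$ is
an admissible Lip-norm.

A state on either space extends, by the Hahn-Banach theorem, to a state
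$\omega$ on $V_1+V_2$. The restrictions of $\omega$ to $V_1$ and $V_2$
are at distance at most $\eps$, because
$|\omega(x) - \omega(y)| \leq \|x-y\| \leq \eps$ for $(x,y)$ in $U$.
\end{proof}

\begin{Thm} \label{cont}
For all positive $\alpha,\beta,\gamma,\delta$
\begin{displaymath}
\dist_q\big((A_\ct,L_{\alpha,\beta}),(A_\ct,L_{\gamma,\delta})\big)
\leq \frac12 \max\Big\{\Big|1-\frac{\gamma}{\alpha}\Big|,
\Big|1-\frac{\beta}{\delta}\Big|\Big\}\,\diam_{\alpha,\beta}.
\end{displaymath}
In particular $(A_\ct,L_{\alpha,\beta})$ depends continuously on
$(\alpha,\beta)$.
\end{Thm}

\begin{proof}
By (\ref{mono}), an element $t$ of $U_{\alpha,\beta}$ can be paired with
$st$ in $U_{\gamma,\delta}$. An element of $U_{\gamma,\delta}$ has the
form $rt$ with $t$ in $U_{\alpha,\beta}$, and can be paired with $t$. The
differences are $(1-s)t$ and $(r-1)t$, and
$\|t\|_0 \leq \frac12\diam_{\alpha,\beta}$ by (\ref{diam}). Now apply
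Proposition \ref{close}.
\end{proof}

\begin{rem} \label{compare}
Put $b := \beta/\delta$ and $m := \max\{\frac{\alpha\beta}{\gamma\delta},
\frac{\gamma\delta}{\alpha\beta}\}$. The constant stated in
\cite[Theorem 3.9]{CI} is $m-1+|1-b|$. In the proof given there, the
diameter $b\,\diam_{\alpha,\beta}$ of the intermediate space
$(A_\ct, b^{-1}L_{\alpha,\beta})$ is replaced by $\diam_{\alpha,\beta}$.
With the factor restored the constant is $b(m-1)+|1-b|$. Since
$\frac{\gamma}{\alpha} = b\,\frac{\gamma\delta}{\alpha\beta}$, we have
\begin{displaymath}
\tfrac12\max\{\,|1-\gamma/\alpha|,\,|1-b|\,\} \,\leq\,
\tfrac12\big(b(m-1) + |1-b|\big).
\end{displaymath}
So our constant is at most half of the restored one, and for $b \leq 2$
it is at most the stated one. Proposition \ref{best} settles the
remaining cases.
\end{rem}

\section{On the two limits of $(A_\ct, L_{\alpha,\beta})$}

\noindent{\bf The limit $\beta \to 0$}

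\medskip

Setting $(\alpha,\beta) = (1,0)$ in (\ref{comm}) gives the seminorm
$L_{1,0}(T(a)+k) = L_\ca(a)$ on $A_\ct$. It vanishes on the compacts, so
its metric $\dist_{1,0}$ may take the value $\infty$.

\begin{Thm} \label{bto0}
For $\beta \to 0$ we have $L_{1,\beta} \to L_{1,0}$ and
$\dist_{1,\beta} \to \dist_{1,0}$ pointwise. If two states $\phi,\psi$ on
$\ct$ differ on $C(PH)$, then $\dist_{1,0}(\phi,\psi) = \infty$.
Otherwise
\begin{displaymath}
\dist_{1,0}(\phi,\psi) =
\sup\{\,|(\phi-\psi)(T(a))| \,\big|\, a \in U_\ca\,\}.
\end{displaymath}
\end{Thm}

\begin{proof}
By (\ref{comm}), $L_{1,0}(t) \leq L_{1,\beta}(t) \leq L_{1,0}(t) +
\beta\|X(t)\|$. So the seminorms converge, $U_{1,\beta}$ is contained in
$U_{1,0}$, and any $t$ with $L_{1,0}(t)<1$ lies in $U_{1,\beta}$ for all
small $\beta$. This gives the convergence of the metrics. The last two
statements hold because $U_{1,0}$ is the sum of $T(U_\ca)$ and a dense
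linear subspace of the self-adjoint compacts.
\end{proof}

\begin{rem}
In \cite[Theorem 4.3]{CI} the states are given as
$\phi = f + \mu\circ\rho$ and $\psi = g + \nu\circ\rho$, with $f,g$ normal
and $\mu,\nu$ positive functionals on $\ca$. They agree on $C(PH)$
exactly when $f=g$. In that case $\|\mu\| = \|\nu\|$ and
$(\phi-\psi)\circ T = \mu-\nu$, so for $\mu \neq \nu$ the supremum is
$\|\mu\|\,\dist_\ca(\mu/\|\mu\|, \nu/\|\mu\|)$, as stated there. The
convergence of the metrics in the case of a finite limit was left open in
\cite{CI}.
\end{rem}

\medskip

\noindent{\bf The limit $\alpha \to 0$}

\begin{Thm} \label{ato0}
For all positive $\alpha,\beta$
\begin{displaymath}
\dist_q\big((A_\ct, L_{\alpha,\beta}), (A_\cc, \beta L_\cc)\big)
\,\leq\, \frac{\alpha}{2}\,(\diam_\ca + \diam_\cc).
\end{displaymath}
\end{Thm}

\begin{proof}
The unit ball of $\beta L_\cc$ is $\frac{1}{\beta}U_\cc$. By
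(\ref{thick}) it is contained in $U_{\alpha,\beta}$, and each element of
$U_{\alpha,\beta}$ differs from an element of $\frac{1}{\beta}U_\cc$ by
$\alpha(T(a)+x)$ for some $a$ in $U_\ca$ and $x$ in $U_\cc$. By
(\ref{diam}),
\begin{displaymath}
\|T(a)+x\|_0 \,\leq\, \|a\|_0 + \|x\|_0 \,\leq\,
\tfrac12(\diam_\ca + \diam_\cc).
\end{displaymath}
Now apply Proposition \ref{close}.
\end{proof}

\section{Two examples and the size of the constants}

Two sets at Hausdorff distance $\eps$ have diameters which differ by at
most $2\eps$. Therefore
\begin{equation} \label{lower}
\dist_q\big((V_1,L_1),(V_2,L_2)\big) \,\geq\,
\tfrac12\,|\diam_{L_1} - \diam_{L_2}|,
\end{equation}
and we can test the estimates by computing diameters.

\begin{exmp} \label{ex1}
Let $\ca = \bc I$ and $P=I$, and let $D$ be self-adjoint with a compact
inverse on an infinite dimensional space. Then $A_\ct = A_\cc$ and
$L_{\alpha,\beta} = \beta L_\cc$, so
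$\diam_{\gamma,\delta}/\diam_{\alpha,\beta} = \beta/\delta$.
\end{exmp}

\begin{exmp} \label{ex2}
Let $H = \bigoplus_{j \geq 0}\bc^2$, and let $A = \ca = \bc^2$ act by
diagonal matrices on each summand. Fix a natural number $n$. Let $D$ be
$\left(\begin{smallmatrix} 0&1\\1&0 \end{smallmatrix}\right)$ on the
summand $j=0$ and the scalar $nj$ on the summand $j \geq 1$, and let $P$
project onto the summands with $j \geq 1$. Both $P$ and $DP$ commute with
$\ca$, and the quadruple is of Toeplitz type. We have
$L_\ca(a_1,a_2) = |a_1-a_2|$, so $\diam_\ca = 1$, while
$\diam_\cc \leq 2\|D_p^{-1}\| = 2/n$. Since $X(T(a)) = 0$, the ball
$U_{\alpha,\beta}$ contains $\alpha T(U_\ca)$. As $T$ is isometric,
(\ref{diam}) and (\ref{thick}) give
\begin{displaymath}
\alpha \,\leq\, \diam_{\alpha,\beta} \,\leq\,
\alpha + \frac{2}{n}\Big(\alpha + \frac{1}{\beta}\Big).
\end{displaymath}
Hence $\diam_{\gamma,\delta}/\diam_{\alpha,\beta} \to \gamma/\alpha$ for
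$n \to \infty$.
\end{exmp}

\begin{Prop} \label{best}
For every choice of the parameters, the coefficient of
$\diam_{\alpha,\beta}$ in Theorem \ref{cont} and the coefficient
$\alpha/2$ in Theorem \ref{ato0} are the smallest ones which are valid
for all quadruples of Toeplitz type such that $L_\ca$ is a Lip-norm.
\end{Prop}

\begin{proof}
By (\ref{lower}), a valid coefficient in Theorem \ref{cont} is at least
$\frac12|1 - \diam_{\gamma,\delta}/\diam_{\alpha,\beta}|$ for every
quadruple. The two examples give the two terms of the maximum. In Example
\ref{ex2} the distance in Theorem \ref{ato0} is at least
$\alpha/2 - 1/(n\beta)$, again by (\ref{lower}), while
$\diam_\ca + \diam_\cc \to 1$.
\end{proof}

So Theorem \ref{cont} implies the inequality stated in
\cite[Theorem 3.9]{CI} for all those parameters for which that inequality
holds in general. For $(\alpha,\beta) = (1/16,4)$ and
$(\gamma,\delta) = (1,1)$ it does not hold, since the stated constant is
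$6$ and the best one is $15/2$.

\begin{thebibliography}{99}

\bibitem{BSW} F. L. Bauer, J. Stoer, C. Witzgall, {\em Absolute and
monotonic norms}, Numer. Math. {\bf 3} (1961), 257--264.

\bibitem{BGS} V. Bhatt, S. Guin, B. Saurabh, {\em Quantum
Gromov-Hausdorff convergence for extensions of C*-algebras},
arXiv:2607.06158.

\bibitem{CI} E. Christensen, C. Ivan, {\em Extensions and degenerations of
spectral triples}, Comm. Math. Phys. {\bf 285} (2009), 925--955;
arXiv:0709.4310.

\bibitem{Co} A. Connes, {\em Noncommutative Geometry}, Academic Press,
San Diego, 1994.

\bibitem{FL} C. Farsi, F. Latr\'emoli\`ere, {\em Collapse in
noncommutative geometry and spectral continuity}, arXiv:2404.00240.

\bibitem{HZ} A. Hawkins, J. Zacharias, {\em Spectral metric spaces on
extensions of C*-algebras}, Comm. Math. Phys. {\bf 350} (2017), 475--506.

\bibitem{Li} H. Li, {\em Order-unit quantum Gromov-Hausdorff distance},
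J. Funct. Anal. {\bf 231} (2006), 312--360; arXiv:math/0312001.

\bibitem{RiAct} M. A. Rieffel, {\em Metrics on states from actions of
compact groups}, Doc. Math. {\bf 3} (1998), 215--229.

\bibitem{RiMem} M. A. Rieffel, {\em Gromov-Hausdorff distance for quantum
metric spaces}, Mem. Amer. Math. Soc. {\bf 168} (2004), no. 796, 1--65.

\end{thebibliography}
\end{document}
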